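\documentclass[11pt,prd,aps,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\TeV}{{\rm TeV}}

\begin{document}

\title{Flavor Physics Constraints on Arbitrary Left-Handed Operators\\
with Arbitrary Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The combination of $K$ and $D$ mixing bounds new physics coupled to the
quark doublets, whatever its alignment in flavor space. This bound is
known for operators that are the square of a single flavor matrix. We
derive it for every dimension-six operator built from four doublets of
the first two generations, and hence for any number of mediators. The
result is in closed form, and is both necessary and sufficient. It
depends on one shape parameter, $0\le w\le1/2$. The known bound is the
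end point $w=0$. For $w\ge0.11$ the limit on the new physics scale is
stronger, by up to a factor of two, and it disappears only at
$w=\sin^2\theta_c$. As a result, every such operator must obey an
eigenvalue sum rule to an accuracy of about $(10^3\,\TeV)^{-2}$. We
extend the bound from CP violation in the same way, and we give an
explicit limit on the corrections from the third generation.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A flavor bound on new physics (NP) involves both the size of an operator
and its direction in flavor space. By the {\bf orientation} of an
operator we mean its position relative to the Yukawa matrices. A unitary
rotation of the quark doublets in the operator, at fixed Yukawa
matrices, changes the orientation and nothing else. {\bf Alignment}
\cite{NS} is the choice of an orientation that suppresses flavor
violation. The usual bounds on $\Delta F=2$ operators \cite{UTfit,INP}
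refer to a given mass basis, and alignment can weaken or remove them.

An {\bf alignment independent bound} is one that holds for every
orientation. It restricts the NP sector itself, whatever the origin of
the Yukawa couplings. Such bounds exist for left-handed operators,
because the same doublets enter $K$ and $D$ mixing.

A {\bf single spurion operator} has the form
$(\Qbar\gamma_\mu X_QQ)^2/\Lambda_{\rm NP}^2$, with $X_Q$ hermitian. For
this class and two generations, Blum, Grossman, Nir and Perez
\cite{BGNP} found
\be\label{old}
\Lambda_{12}\le3.8\times10^{-3}\,\frac{\Lambda_{\rm NP}}{1\,\TeV},\qquad
\Lambda_{12}\le\frac{4.8\times10^{-4}}{\sqrt{\sin2\gamma}}\,
\frac{\Lambda_{\rm NP}}{1\,\TeV},
\ee
where $\Lambda_{12}$ is half the eigenvalue splitting of $X_Q$ and
$\gamma$ is its CP violating angle. These are the alignment independent
mixing bounds in the review of Isidori, Nir and Perez \cite{INP}. They
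were later put in covariant form and extended to the third generation
\cite{GMP} and to $\Delta F=1$ CP violation \cite{GKLP}, always for one
spurion. A recent application also optimizes over a single flavor
direction \cite{DGSS}. General Wilson coefficients were studied in
Ref.~\cite{SV}, but one at a time and in two fixed bases.

Two $Z'$ bosons, a non-Abelian flavor gauge group or one scalar diquark
already lead outside the single spurion class. Eq.~(\ref{old}) cannot be
applied to each term of a sum, since the terms can cancel. To our
knowledge, no alignment independent bound is available for the general
operator. Here we obtain:
\begin{itemize}
\item The exact bound for every two generation left-handed operator,
Eq.~(\ref{main});
\item A sum rule with optimal constants, Eq.~(\ref{sumrule});
\item The exact bound from CP violation, Eq.~(\ref{cpv});
\item A limit on third generation corrections, Eq.~(\ref{three}).
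\end{itemize}
The improvement lies in the range of operators covered. For a single
spurion we reproduce Eq.~(\ref{old}), which is already optimal, and we
take the mass basis bounds as inputs.

\section{The Effective Theory}
\label{sec:eft}

At dimension six, the most general interaction of four quark doublets is
\cite{Warsaw}
\be
{\cal L}_{\rm eff}=
C^{(1)}_{ijkl}(\Qbar_i\gamma_\mu Q_j)(\Qbar_k\gamma^\mu Q_l)+
C^{(3)}_{ijkl}(\Qbar_i\gamma_\mu\tau^IQ_j)(\Qbar_k\gamma^\mu\tau^IQ_l).
\ee
Meson mixing depends on $C=C^{(1)}+C^{(3)}$, which satisfies
$C_{ijkl}=C_{klij}=C^*_{jilk}$. In the down mass basis, the coefficients
of $(\bar d_L\gamma_\mu s_L)^2$ and $(\bar u_L\gamma_\mu c_L)^2$ are
\be\label{zdef}
z_K=C_{1212},\qquad z_D=V_{1i}V^*_{2j}V_{1k}V^*_{2l}\,C_{ijkl},
\ee
where $V$ is the CKM matrix. We write the experimental constraints as
\be\label{exp}
|z_{K}|\le a_{K},\qquad |z_D|\le a_D,\qquad
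|{\rm Im}\,z_{K}|\le a^I_{K},\qquad |{\rm Im}\,z_{D}|\le a^I_{D}.
\ee
The coefficients are understood at the scale where these positive limits
are quoted. If other operators contribute to mixing, an upper bound on
their contribution should be added to the limits.

Until Sect.~\ref{sec:three} we keep two generations, so that $V$ is a
real rotation by the Cabibbo angle $\theta_c$. We use the vector picture
of Refs.~\cite{BGNP,GMP}. Expand
\be
C_{ijkl}=\sum_{\mu,\nu=0}^3G_{\mu\nu}\,\sigma^\mu_{ij}\sigma^\nu_{kl},
\qquad\sigma^0={\bf 1}.
\ee
The symmetries of $C$ make $G_{\mu\nu}$ real and symmetric. Since
$\sigma^0$ is diagonal in every basis, only the $3\times3$ block with
$\mu,\nu\ne0$ enters Eq.~(\ref{zdef}). We call this block $G$. With
$\alpha\equiv2\theta_c$, define
\be
\begin{array}{lll}
n_d=(0,0,1),\quad& e_d=(1,0,0),\quad& y=(0,1,0),\\
n_u=(\sin\alpha,0,\cos\alpha),\quad& e_u=(\cos\alpha,0,-\sin\alpha).&
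\end{array}
\ee
Here $n_d$ and $n_u$ are the axes of the two Yukawa spurions, and $y$ is
the CP violating direction. The $12$ entries of $\sigma^a$ and of
$V\sigma^aV^T$ are the components of $e_d-iy$ and $e_u-iy$. Thus
\be\label{zG}
z_K=\eta_d^TG\,\eta_d,\qquad z_D=\eta_u^TG\,\eta_u,\qquad
\eta_{d,u}=e_{d,u}-iy.
\ee
Two properties follow:

(i) A change of orientation acts as $G\to OGO^T$, with $O$ an arbitrary
element of $SO(3)$. Equivalently, we can fix $G$ and let $(n_d,n_u)$ be
any pair of unit vectors at angle $\alpha$.

(ii) Since $\eta^T\eta=0$, adding a multiple of the identity to $G$ has
no effect. Only its traceless part, a flavor quadrupole, matters.

Let $g_1\ge g_2\ge g_3$ be the eigenvalues of $G$. An alignment
independent bound can involve only their differences. We define the
{\bf strength} and the {\bf shape} of the operator,
\be
\Delta=g_1-g_3\equiv\frac1{\Lambda^2},\qquad
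w=\frac{\min(g_1-g_2,\ g_2-g_3)}{g_1-g_3}\in[0,1/2].
\ee
If $\Delta=0$ there is no mixing, so we take $\Delta>0$. A single
spurion has $w=0$ and $\Delta=\Lambda_{12}^2/\Lambda_{\rm NP}^2$.

\section{Model Independent Constraints}
\label{sec:indep}

\subsection{The bound for a general operator}

Let
\be
\kappa=1-2w,\qquad
\xi=\cos^2\alpha-\kappa^2=4(w-\sin^2\theta_c)(\cos^2\theta_c-w),
\ee
and
\be
R(\mu,\nu)=\frac{\kappa\mu+\cos\alpha\,
\sqrt{\mu^2+\xi\,\nu^2/\sin^2\alpha}}{|\xi|}.
\ee
Our main result is the following.

{\bf An operator has an orientation with $|z_K|\le a_K$ and
$|z_D|\le a_D$ if and only if}
\be\label{main}
\Delta\le\Delta_{\max}(w)=\max\Big\{R\big(a_K+a_D,\,|a_K-a_D|\big),\
R\big(|a_K-a_D|,\,a_K+a_D\big)\Big\}.
\ee
{\bf The orientation can be chosen so that $z_K$ and $z_D$ are real.}

The first entry in Eq.~(\ref{main}) is always real, and the second is
omitted when it is not. At $w=\sin^2\theta_c$ we have
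$\Delta_{\max}=\infty$. The proof has three steps.

(i) {\em Factorization.} Changing the sign of $G$ if necessary, we can
assume that $g_2-g_3$ is the smaller gap. Let
$\epsilon_1,\epsilon_2,\epsilon_3$ be orthonormal eigenvectors, and put
$w=\sin^2\beta$ with $0\le\beta\le\pi/4$. Then
\be
G-g_2{\bf 1}=\frac\Delta2\left(p_+p_-^T+p_-p_+^T\right),\qquad
p_\pm=\epsilon_1\cos\beta\pm\epsilon_3\sin\beta.
\ee
Hence $z=\Delta\,(p_+\cdot\eta)(p_-\cdot\eta)$ in either sector. As
$(e,y,n)$ is an orthonormal frame, $|p\cdot\eta|^2=1-(p\cdot n)^2$. So
\be\label{sine}
|z|=\Delta\sin\theta_+\sin\theta_-,
\ee
where $\theta_\pm$ are the angles between the Yukawa axis $n$ and
$p_\pm$. This is the classical sine law for the birefringence of a
biaxial crystal \cite{BW}, with $p_\pm$ as the optic axes.

Let $\Gamma$ be the great circle $n(x)=\epsilon_1\cos x+\epsilon_3\sin x$.
If $n_d$ and $n_u$ both lie on $\Gamma$, then $y=\pm\epsilon_2$ and both
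amplitudes are real. For an axis at $n(x)$,
\be\label{circle}
z=\Delta(\sin^2x-w)=\frac\Delta2(\kappa-\cos2x).
\ee

(ii) {\em Reduction to real amplitudes.} Let $\Omega_h$ be the set of
unit vectors with $\sin\theta_+\sin\theta_-\le h$. To an arc of $\Gamma$
with midpoint $n(x_0)$ and half-length $r\le\pi$ we associate its {\em
cap}, the set of unit vectors within an angle $r$ of $n(x_0)$. We claim
that each $n\in\Omega_h$ lies in the cap of an arc that is itself
contained in $\Omega_h$.

Write $n_i=n\cdot\epsilon_i$. The reflections $n_1\to-n_1$ and
$n_3\to-n_3$ preserve $\Omega_h$ and $\Gamma$, so we can take
$n_1,n_3\ge0$. Put $\sigma=(\theta_-+\theta_+)/2$ and
$\tau=(\theta_--\theta_+)/2$. From
$\cos\theta_\pm=n_1\cos\beta\pm n_3\sin\beta$ we get
\be\label{coords}
n_1\cos\beta=\cos\sigma\cos\tau,\qquad n_3\sin\beta=\sin\sigma\sin\tau.
\ee
The signs of $n_{1,3}$ and the triangle inequality give
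$0\le\tau\le\beta\le\sigma\le\pi/2$. Therefore
\be
A=\sin^2\sigma-w\ge0,\qquad B=w-\sin^2\tau\ge0,\qquad
A+B=\sin\theta_+\sin\theta_-\le h.
\ee
Define $x_\pm\in[0,\pi/2]$ by $\sin^2x_\pm=w\pm h$, whenever this is
possible. In each of the following cases, Eq.~(\ref{circle}) shows that
the stated arc lies in $\Omega_h$.
\begin{itemize}
\item If $h\ge1-w$, take all of $\Gamma$. Its cap is the whole sphere.
\item If $w\le h<1-w$, take $[-x_+,x_+]$. Since $A\le h$, we have
$\sigma\le x_+$. Eq.~(\ref{coords}) then gives
$n_1\ge\cos\sigma\ge\cos x_+$, so $n$ is in the cap.
\item If $h<w$, take $[x_-,x_+]$, with midpoint $x_0$ and half-length
$r$. By Eq.~(\ref{coords}),
\be
n\cdot n(x_0)=\cos x_0\sqrt{\frac{(1-w-A)(1-w+B)}{1-w}}
+\sin x_0\sqrt{\frac{(w+A)(w-B)}{w}}.
\ee
On the triangle $A,B\ge0$, $A+B\le h$, each square root is a geometric
mean of two positive affine functions, and so is concave. The minimum of
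the sum is therefore at a vertex. At $(h,0)$ and $(0,h)$ it equals
$\cos r$, and at $(0,0)$ it equals $\cos(x_0-\beta)\ge\cos r$. Again $n$
is in the cap.
\end{itemize}
This proves the claim.

Now take any allowed orientation, so that $n_d\in\Omega_{a_K/\Delta}$ and
$n_u\in\Omega_{a_D/\Delta}$. Let the two arcs given by the claim have
half-lengths $r_d$ and $r_u$, and let $\ell$ be the angle between their
midpoints. The triangle inequality gives $|\alpha-\ell|\le r_d+r_u$. As
two points run over the two arcs, their separation along $\Gamma$ takes
every value from $\ell-r_d-r_u$ to $\ell+r_d+r_u$. In particular it takes
the value $\alpha$. This pair of points is an allowed orientation with
real amplitudes.

(iii) {\em Optimization.} We can now put $n_d=n(\phi-\theta_c)$ and
$n_u=n(\phi+\theta_c)$. Eq.~(\ref{circle}) gives
\be
\mu\equiv z_K+z_D=\Delta(\kappa-\cos2\phi\cos\alpha),\qquad
\nu\equiv z_K-z_D=-\Delta\sin2\phi\sin\alpha.
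\ee
A real pair $(z_K,z_D)$ arises from some $\phi$ if and only if
\be\label{ellipse}
(\kappa\Delta-\mu)^2+\nu^2\cot^2\alpha=\Delta^2\cos^2\alpha.
\ee
If $\xi=0$, both amplitudes vanish at $\phi=0$ for any $\Delta$. If
$\xi\ne0$, they never vanish together. Consider then
\be
f=\min_\phi\max\big(|z_K|/a_K,\ |z_D|/a_D\big)>0.
\ee
It is proportional to $\Delta$, so the allowed strengths form an interval
that ends where $f=1$. At the minimum the two ratios are equal. Otherwise
the larger one would have a positive local minimum, and for
$0\le\kappa\le1$ the function $|\kappa-\cos2x|$ has none.

It follows that $\Delta_{\max}$ is the largest root of
Eq.~(\ref{ellipse}) over the four choices $z_K=\pm a_K$, $z_D=\pm a_D$.
The roots are
\be
\Delta=\frac{-\kappa\mu\pm\cos\alpha
\sqrt{\mu^2+\xi\nu^2/\sin^2\alpha}}{\xi}.
\ee
Both signs of $\mu$ occur, and $(|\mu|,|\nu|)$ is
$(a_K+a_D,|a_K-a_D|)$ or the reverse. This proves Eq.~(\ref{main}).

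\begin{table}[t]
\begin{center}
\begin{tabular}{c|cc|cc}\hline\hline
&\multicolumn{2}{c|}{Inputs of Ref.~\cite{BGNP}}&
\multicolumn{2}{c}{Inputs of Ref.~\cite{SV}}\\
$w$&$\Delta_{\max}$ [$10^{-6}\,\TeV^{-2}$]&$\Lambda_{\min}$ [TeV]&
$\Delta_{\max}$ [$10^{-6}\,\TeV^{-2}$]&$\Lambda_{\min}$ [TeV]\\ \hline
0&14.4&260&8.0&350\\
0.025&28.5&190&16.1&250\\
$\sin^2\theta_c$&no bound&--&no bound&--\\
0.1&15.0&260&8.8&340\\
0.25&4.3&480&2.7&610\\
0.5&3.4&540&2.0&720\\ \hline\hline
\end{tabular}
\caption{Alignment independent bounds from Eq.~(\ref{main}), for
$\sin\theta_c=0.225$. In units of $10^{-7}\,\TeV^{-2}$, the inputs
$(a_K,a_D)$ are $(8.8,5.9)$ on the left and $(5.9,2.5)$ on the right. The
first row is the single spurion case.}
\label{tab:bounds}
\end{center}
\end{table}

Table~\ref{tab:bounds} evaluates the bound for the inputs of
Ref.~\cite{BGNP}, to allow a direct comparison, and for those of
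Ref.~\cite{SV}, which we use from here on. The latter are limits on the
real parts, together with $a_K^I=2.0\times10^{-9}\,\TeV^{-2}$ and
$a_D^I=7.5\times10^{-9}\,\TeV^{-2}$. The implied limits on the moduli
exceed those on the real parts by less than $0.1\%$. Any other fit can be
substituted in Eq.~(\ref{main}). We draw three conclusions:

(i) At $w=0$ we obtain
$\Delta_{\max}=(a_K+a_D+2\cos\alpha\sqrt{a_Ka_D})/\sin^2\alpha$, which is
the first bound in Eq.~(\ref{old}).

(ii) For $w>\sin^2\theta_c$, $\Delta_{\max}$ decreases with $w$. For
$w\ge0.11$ it is below the single spurion value, and at $w=1/2$ the limit
on $\Lambda$ is twice as strong.

(iii) The best orientation has real amplitudes. Limits on CP violation in
mixing therefore cannot strengthen Eq.~(\ref{main}) for any operator.

\subsection{A sum rule}

The shape dependence can be summarized in one inequality.

{\bf Every operator that passes the $K$ and $D$ constraints satisfies}
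\be\label{sumrule}
-\frac{a_K+a_D}2\ \le\ \Delta\,(w-\sin^2\theta_c)\ \le\
\frac{\sqrt{a_K^2+a_D^2+2a_Ka_D\cos4\theta_c}}{2\sin2\theta_c}\,,
\ee
{\bf and neither constant can be improved.}

To prove it, choose an allowed orientation on $\Gamma$, and note that
the middle term equals $\Delta(\cos\alpha-\kappa)/2$.
Eq.~(\ref{ellipse}) gives $\Delta\cos\alpha\ge\kappa\Delta-\mu$, which is
the lower bound. By the triangle inequality it also gives
\be
\Delta\cos\alpha\le\kappa\Delta+\sqrt{\mu^2+\nu^2\cot^2\alpha}
=\kappa\Delta+\frac{\sqrt{z_K^2+z_D^2-2z_Kz_D\cos2\alpha}}{\sin\alpha},
\ee
which is the upper bound. At $\Delta=\Delta_{\max}$, the upper constant
is attained for $w=1/2$, and the lower one is approached as $w$ tends to
$\sin^2\theta_c$ from below.

The two constants are $-4.2\times10^{-7}\,\TeV^{-2}$ and
$8.8\times10^{-7}\,\TeV^{-2}$. Thus, to within about
$(10^3\,\TeV)^{-2}$, the eigenvalues must obey
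\be\label{eig}
g_2=g_1\sin^2\theta_c+g_3\cos^2\theta_c\qquad{\rm or}\qquad
g_2=g_1\cos^2\theta_c+g_3\sin^2\theta_c.
\ee
Degeneracy, $g_1=g_2=g_3$, is one solution. Any other solution relates
the NP parameters to the Cabibbo angle. For $\Lambda=10$ TeV, $w$ must
equal $\sin^2\theta_c$ to better than $10^{-4}$.

\subsection{CP violation and the exceptional operator}

The tensors $n_dn_d^T$, $n_un_u^T$ and $n_dn_u^T+n_un_d^T$ span the
symmetric tensors on the plane orthogonal to $y$. Expanding $G$ and using
Eq.~(\ref{zG}), we find
\be\label{general}
G=t\,{\bf 1}+c\,(n_dn_u^T+n_un_d^T)
+\frac{{\rm Re}\,z_K\;n_un_u^T+{\rm Re}\,z_D\;n_dn_d^T}{\sin^2\alpha}
+yk^T+ky^T.
\ee
Here $t=y\cdot Gy$, and the vector $k=Gy-ty$ is orthogonal to $y$, with
\be\label{kdef}
k\cdot e_d=-\tfrac12{\rm Im}\,z_K,\qquad
k\cdot e_u=-\tfrac12{\rm Im}\,z_D.
\ee
Mixing leaves only $t$ and $c$ free. Hence exactly one quadrupole, up to
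normalization, escapes both constraints. It is that of the operator
\be\label{blind}
(\Qbar\gamma_\mu\,n_d\!\cdot\!\sigma\,Q)\,
(\Qbar\gamma^\mu\,n_u\!\cdot\!\sigma\,Q),
\ee
in which one current is diagonal in each mass basis. It has the minimal
flavor violating form \cite{MFV}, with the Yukawa spurions normalized to
unity, and its shape is $w=\sin^2\theta_c$.

Let $y_i=y\cdot\epsilon_i$. These direction cosines generalize the angle
$\gamma$ of Eq.~(\ref{old}).

{\bf For given $y_i$, the limits on ${\rm Im}\,z_K$ and ${\rm Im}\,z_D$
can both be met if and only if}
\be\label{cpv}
4\sum_{i<j}y_i^2y_j^2\,(g_i-g_j)^2\le
\frac{(a_K^I)^2+(a_D^I)^2+2a_K^Ia_D^I\cos\alpha}{\sin^2\alpha}.
\ee

Indeed, the left side is $4[y\cdot G^2y-(y\cdot Gy)^2]=4|k|^2$. Since
$e_d\cdot e_u=\cos\alpha$, Eq.~(\ref{kdef}) gives
\be
4|k|^2\sin^2\alpha=({\rm Im}\,z_K)^2+({\rm Im}\,z_D)^2
-2\cos\alpha\;{\rm Im}\,z_K\,{\rm Im}\,z_D,
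\ee
which proves necessity. Rotating $G$ about $y$ keeps the $y_i$ fixed and
turns $k$ into any direction in the plane. Choosing the direction with
${\rm Im}\,z_K/a_K^I=-{\rm Im}\,z_D/a_D^I$ proves sufficiency.

For a single spurion $y_1=\sin\gamma$, the left side of Eq.~(\ref{cpv})
is $\Delta^2\sin^22\gamma$, and we recover the second bound in
Eq.~(\ref{old}). In general, let $\chi_i$ be the angle between $y$ and
$\epsilon_i$. Keeping only the terms that contain $y_i$, we obtain
\be
|\sin2\chi_i|\ \min_{j\ne i}|g_i-g_j|\ \le\
2|k|\ \lesssim\ 2.1\times10^{-8}\,\TeV^{-2}.
\ee
This bound has no exceptional shape. If the eigenvalue gaps are much
larger than $(7\times10^3\,\TeV)^{-2}$, the CP violating direction must
nearly coincide with a principal axis of $G$.

\section{The Third Generation}
\label{sec:three}

\subsection{Corrections to the bound}

Refs.~\cite{BGNP,INP} assume that the third generation causes no large
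cancellations. We can replace this assumption by an inequality.

Use the standard parametrization $V=R_{23}U_{13}R_{12}$, with
$\theta_c=\theta_{12}$. Define $G$ from the entries of $C$ that involve
only $Q_d$ and $Q_s$. The expression for $z_K$ is unchanged. Write
$C=C^{\rm inv}+C'$, where $C^{\rm inv}$ is any combination of products of
the unit matrix and the projector $P$ on $Q_b$. This part is $U(2)$
invariant, so it shifts $G$ by a multiple of the identity. The rows of
$V$ are orthogonal, so it enters $z_D$ only through the term
$C_3P_{ij}P_{kl}$, which gives $C_3(V_{ub}V_{cb}^*)^2$.

Express $C'$ in the basis rotated by $R_{12}$. There $C'_{1212}$ is the
two generation amplitude $z_D^{(2)}$. The contribution of $C'$ to $z_D$
is $W_{1i}W^*_{2j}W_{1k}W^*_{2l}C'_{ijkl}$, with
\be
W_{1i}=(c_{13},\,0,\,s_{13}e^{-i\delta}),\qquad
W_{2j}=(-s_{13}s_{23}e^{i\delta},\,c_{23},\,c_{13}s_{23}).
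\ee
Consider the entries in which the index 3 occurs $m$ times among $(i,k)$
and $m'$ times among $(j,l)$. The moduli of their weights add up to the
coefficient of $s^m{s'}^{m'}$ in
\be
(c_{13}+s_{13}\,s)^2\,(c_{23}+s_{13}s_{23}+c_{13}s_{23}\,s')^2.
\ee
For $s_{13}=0.0037$ and $s_{23}=0.042$, the terms with $m\ne m'$ sum to
$0.093$. Those with $m=m'$, apart from the $1212$ entry, sum to
$9.3\times10^{-4}$.

Let $C_1$ be the largest modulus of an entry of $C'$ with $m\ne m'$, and
$C_0$ the largest with $m=m'$. Then
\be
\big|z_D-c_{13}^2c_{23}^2\,z_D^{(2)}\big|\le\rho\equiv
0.094\,C_1+10^{-3}\,C_0+2.5\times10^{-8}\,|C_3|.
\ee
With three generations, Eq.~(\ref{main}) therefore remains a necessary
condition after the replacement $a_D\to1.002\,(a_D+\rho)$. Both constants
in Eq.~(\ref{sumrule}) change with $a_D$ at a rate of at most
$1/(2\sin\alpha)\simeq1.14$, so
\be\label{three}
\Delta\,|w-\sin^2\theta_c|\le8.8\times10^{-7}\,\TeV^{-2}+1.2\,\rho.
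\ee
If the NP conserves $b$ number, then $C_1=0$. If also
$C_0\lesssim\Delta$ and $|C_3|\lesssim1\,\TeV^{-2}$, the allowed window
in $w$ widens by about $10^{-3}$, and the constant term grows by a few
percent.

The $C_1$ term cannot be dropped. Take any light operator and align it so
that $n_d=p_+$, which gives $z_K=0$. Add
$\zeta\,(\Qbar_d\gamma_\mu Q_s)(\Qbar_d\gamma^\mu Q_b)+{\rm h.c.}$ This
does not contribute to $K$, $B_d$ or $B_s$ mixing, but it shifts $z_D$ by
\be
\zeta\,V_{ud}^2V_{cs}^*V_{cb}^*+\zeta^*\,V_{us}V_{ub}V_{cd}^{*2}.
\ee
The two coefficients have different moduli, so some $\zeta$, of size
about $26|z_D|$, cancels $z_D$ exactly.

\subsection{Alignment with the down sector}

One may ask whether $B_d$ and $B_s$ mixing could take the place of $D$
mixing. For a single spurion they cannot, since $X_Q$ can be
diagonalized. The same is true in general.

{\bf Every three generation operator has an orientation in which its
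tree level contributions to $K$, $B_d$ and $B_s$ mixing all vanish.}

We use the Euler class argument of An and Djokovi\'c \cite{AD}. Flavor
bases, modulo phases, form the manifold $U(3)/U(1)^3$. It has real
dimension six and Euler characteristic six. Let $L_i$ be the line bundle
of the $i$th basis vector. The tangent bundle is
$\bigoplus_{i<j}L_i^*\otimes L_j$.

The coefficient $C_{ijij}$ is quadratic in the $j$th basis vector and in
the conjugate of the $i$th. The three coefficients with $i<j$ thus form a
section of $\bigoplus_{i<j}(L_i\otimes L_j^*)^{2}$. The first Chern class
of each summand is $-2$ times that of the corresponding tangent summand.
The Euler number of this bundle is therefore $(-2)^3\times6=-48$. Since
it is not zero, the section vanishes at some basis, which proves the
statement.

\section{Explicit Models}
\label{sec:models}

In these examples the mediators couple only to $Q_d$ and $Q_s$ among the
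quarks, and we neglect $\rho$.

\subsection{Neutral vector bosons}

Real vectors of mass $M_A$, with couplings
$X_A=x_A^0+\vec x_A\cdot\vec\sigma$, give
$G=-\sum_A\vec x_A\vec x_A^{\,T}/(2M_A^2)$. One vector has $w=0$. Two
vectors can already reach the exceptional shape. Take equal masses and,
in the down mass basis,
\be
X_1=x\,(\sigma^3\cos\theta_c+\sigma^1\sin\theta_c),\qquad
X_2=x\,\sigma^2\sin\theta_c.
\ee
In both sectors the squared off-diagonal entries are
$x^2\sin^2\theta_c$ and $-x^2\sin^2\theta_c$. They cancel for any $x$,
although each vector alone would be subject to Eq.~(\ref{old}).

Now let a horizontal $SU(2)$ with coupling $g_H$ act on the two light
doublets. A degenerate gauge triplet is known not to induce mixing
\cite{DDM,GT}. For an arbitrary symmetry breaking sector,
$G=-g_H^2M^{-2}/8$, where $M^2$ is the gauge boson mass matrix.
Eq.~(\ref{sumrule}) then restricts the masses $M_1\le M_2\le M_3$:
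\be
\left|\frac1{M_2^2}-\frac{\sin^2\theta_c}{M_1^2}
-\frac{\cos^2\theta_c}{M_3^2}\right|\lesssim
\frac1{(380\,\TeV\times g_H)^2},
\ee
or the same with $\sin\theta_c$ and $\cos\theta_c$ interchanged. This
holds for any scalar representations and any vacuum orientation.

\subsection{Diquarks}

A color sextet, weak triplet scalar couples to $Q_iQ_j$ through a
symmetric matrix $S$ \cite{GGS}. Absorbing the mass and a numerical
factor into $S$, it gives $C_{ijkl}=S^*_{ik}S_{jl}$. A flavor rotation
brings $S$ to the form ${\rm diag}(S_1,S_2)$ with $S_1\ge S_2\ge0$. Then
\be
G={\rm diag}\left(\frac{S_1S_2}2,\ -\frac{S_1S_2}2,\
\frac{S_1^2+S_2^2}4\right).
\ee
The strength is $\Delta=(S_1+S_2)^2/4$, and the gaps are $S_1S_2$ and
$(S_1-S_2)^2/4$. One mediator thus realizes every shape, and
Eq.~(\ref{main}) is its exact alignment independent bound. The bound
disappears at only two coupling ratios,
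\be
\frac{S_2}{S_1}=\tan^2\frac{\theta_c}2\simeq0.013,\qquad
\frac{S_2}{S_1}=\frac{1-\sin\theta_c}{1+\sin\theta_c}\simeq0.63.
\ee

\section{Future Prospects}
\label{sec:future}

For two generations of left-handed quarks at dimension six,
Eq.~(\ref{main}) is the strongest alignment independent bound that
follows from the constraints (\ref{exp}). Further progress can come from
three directions:
\begin{enumerate}
\item {\em Better inputs.} The limits $a_K$ and $a_D$ are set by our
knowledge of the long distance contributions to the mass differences.
Better measurements of CP violation in charm will tighten
Eq.~(\ref{cpv}), but not Eq.~(\ref{main}).
\item {\em The exceptional operator.} The operator (\ref{blind}) has
Cabibbo sized $\Delta F=1$ terms and order one flavor conserving terms.
It has to be tested in nonleptonic decays or at colliders, which we have
not considered.
\item {\em Three generations.} Eq.~(\ref{three}) depends on the size of
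the $b$ number violating coefficients. We have not obtained a general
bound in terms of $U(3)$ invariants alone.
\end{enumerate}

In summary, up to the corrections in Eq.~(\ref{three}), the flavor
quadrupole of any left-handed four-quark operator must meet one of two
conditions:
\begin{itemize}
\item It is suppressed by a scale of hundreds of TeV;
\item It is close to the product of the up and down Yukawa directions,
and its eigenvalues reproduce the Cabibbo angle through Eq.~(\ref{eig}).
\end{itemize}

\end{document}
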